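\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,hyperref}
\usepackage[margin=30mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bo}{\bm{\omega}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bJ}{\bm{J}}
\newcommand{\bM}{\bm{M}}
\newcommand{\nS}{\nabla_\Gamma}
\newcommand{\pdnu}{\pd_{\bnu}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mean}[1]{\langle #1 \rangle}
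\newcommand{\wto}{\rightharpoonup}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{assump}{Assumption}[section]
\numberwithin{equation}{section}

\title{On weak solutions for binary mixtures of micropolar fluids with moving contact lines: a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chan, Hao, Lam and Stinner on global weak solutions to a Navier--Stokes--Cahn--Hilliard system for two micropolar fluids with non-matched densities, moving contact lines and a singular potential. The proof uses one limit passage and no fixed point theorem, and neither the potential nor the density is modified. Each time step consists of a convex minimisation followed by a finite-dimensional linear system. The limit satisfies a variational inequality, from which the pointwise equations are recovered with two explicit test functions. The argument also covers the double obstacle potential, and shows that one structural hypothesis on the singular potential can be dropped.
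\end{abstract}

\section{Introduction}\label{sec:intro}
In Eringen's theory of micropolar fluids \cite{Eringen}, the motion is described by a velocity $\bu$ and an independent micro-rotation $\bo$. Chan, Hao, Lam and Stinner \cite{CHLS} derived a phase field model for a mixture of two such fluids, extending the model of Abels, Garcke and Gr\"un \cite{AGG}. With the physical constants normalised as in their analysis, the system in a bounded domain $\Omega$ is
\begin{subequations}\label{bulk}
\begin{align}
\div \bu & = 0, \\
\pd_t \phi + \bu \cdot \nabla \phi & = \div (m(\phi) \nabla \mu), \qquad \mu = F'(\phi) - \Delta \phi, \\
\pd_t (\rho \bu) + \div ((\rho \bu + \bJ) \otimes \bu) & = - \nabla p + \mu \nabla \phi + \div (2 \eta \D \bu + 2 \eta_r \W \bu) + 2 \curl (\eta_r \bo), \\
\pd_t (\rho \bo) + \div ((\rho \bu + \bJ) \otimes \bo) & = \div (c_0 (\div \bo) \mathbb{I} + 2 c_d \D \bo + 2 c_a \W \bo) \\
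\notag & \quad + 2 \eta_r (\curl \bu - 2 \bo).
\end{align}
\end{subequations}
Here $\phi$ is the phase field, $\mu$ the chemical potential and $p$ the pressure, and $\D$ and $\W$ are the symmetric and skew parts of the gradient. The viscosities $\eta, \eta_r, c_0, c_d, c_a$ depend on $\phi$. In terms of the densities $\ov\rho_1, \ov\rho_2 > 0$ of the pure fluids,
\begin{equation}\label{rhoJ}
\rho = \rho(\phi) = \rho' \phi + \tfrac{\ov\rho_1 + \ov\rho_2}{2}, \qquad \bJ = - \rho' m(\phi) \nabla \mu, \qquad \rho' := \tfrac{\ov\rho_1 - \ov\rho_2}{2}.
\end{equation}
The potential $F$ is singular at $\pm 1$. The main example is
\[
F(s) = \tfrac{\theta}{2} \big( (1+s) \ln (1+s) + (1-s) \ln (1-s) \big) - \tfrac{\theta_c}{2} s^2, \qquad 0 < \theta < \theta_c .
\]
On $\Gamma = \pd \Omega$, with outer unit normal $\bnu$ and $\psi = \phi|_\Gamma$, the contact line is governed by a dynamic boundary condition and a generalised Navier condition in the spirit of \cite{Qian}:
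\begin{subequations}\label{bc}
\begin{align}
& \pdnu \mu = 0, \qquad \bu \cdot \bnu = 0, \qquad \bo \cdot \bnu = 0, \\
& \pd_t \psi + \bu_\tau \cdot \nS \psi = - \LL, \qquad \LL = - \Delta_\Gamma \psi + \pdnu \phi + \hat G'(\psi), \\
& \bu_\tau + \big( 2 \bnu \cdot [\eta \D \bu + \eta_r \W \bu] - 2 \eta_r \bo \times \bnu \big)_\tau = \LL \nS \psi, \\
& \bo_\tau + \big( 2 \bnu \cdot [c_d \D \bo + c_a \W \bo] \big)_\tau = \bm{0}.
\end{align}
\end{subequations}
The subscript $\tau$ denotes the tangential part, and $\hat G$ is a regular boundary potential.

For non-polar fluids with no-slip and Neumann conditions, weak solutions were constructed by Abels, Depner and Garcke \cite{ADG}. Moving contact lines were treated by Gal, Grasselli and Miranville \cite{GGM} for matched densities, and by Gal, Grasselli and Wu \cite{GGW} in general. The existence theorem for \eqref{bulk}--\eqref{bc} in \cite{CHLS} is proved by the method of \cite{GGW}. There the potential is regularised, so $\phi$ may leave $[-1,1]$ and $\rho$ has to be extended nonlinearly. This creates a source term in the mass balance, which is handled by adding $q$-Laplacians to the momentum equations and a viscous term to $\mu$. The resulting system is discretised in time and solved by the Leray--Schauder principle. Four parameters are then sent to zero, and a fifth is needed for the double obstacle potential. Stange \cite{Stange} recently avoided regularising the potentials in a related bulk-surface model, by combining the scheme of \cite{ADG} with a characterisation of the subdifferential of the free energy. That work assumes a singular boundary potential which dominates the bulk potential, an assumption that fails for \eqref{bc}.

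Our aim is to prove the theorem of \cite{CHLS} with a single approximation. The main point is that \emph{the approximate solutions need not satisfy the equations for $\mu$ and $\LL$, and need no regularity beyond finite energy}. We impose $|\phi| \leq 1$ as a constraint and replace those two equations by one variational inequality. The density then stays affine and positive, and the discrete mass balance is exact. The velocities are taken in a finite-dimensional space, and a small time step decouples them from the phase field. The variational inequality itself yields the strong convergence of $\nabla \phi$ and $\nS \psi$ that is needed in the limit. Only afterwards, when the chain rule is available for the boundary equation, do we show that $F'(\phi) \in L^2$ and that the constraint carries no multiplier, either in $\Omega$ or on $\Gamma$.

Most ingredients have precedents. The discrete kinetic energy identity is that of \cite{ADG}, the convex--concave splitting goes back to \cite{EllStu}, and constrained time stepping for the Cahn--Hilliard equation appears in \cite{BE}. Decoupled schemes for non-matched densities are studied in \cite{GT,GGGM}, and finite-dimensional velocities are combined with a singular potential in \cite{Giorgini}. The bound on the mean of $\mu$ is a variant of an argument in \cite{KNP}, and the compactness argument for the velocities is Hopf's \cite{Hopf}. Variational inequalities for singular potentials with dynamic boundary conditions are due to Miranville and Zelik \cite{MZ}, who also showed that they reduce to the equations under a sign condition on $\hat G'$; see also \cite{GMS}. Lemma~\ref{lem:L2} adapts the estimate of \cite{GGM} obtained by testing with the singular part of $F'$, and Lemma~\ref{lem:reg} is an inequality of Lewy--Stampacchia type \cite{LS}. Our contribution is the way these are arranged, together with the test function \eqref{gamma}, which removes a hypothesis of \cite{CHLS}. No result from these papers is used in the proof.

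In Section~\ref{sec:analysis} we state and prove the existence theorem. In Section~\ref{sec:obstacle} we read off the corresponding result for the double obstacle potential.

\section{Existence of weak solutions}\label{sec:analysis}

\subsection{Preliminaries}
Let $\Omega \subset \R^d$, $d \in \{2,3\}$, be a bounded domain with smooth boundary. For $T > 0$ put $Q = \Omega \times (0,T)$ and $\Sigma = \Gamma \times (0,T)$. The $L^2$ inner product and norm on a set $A$ are $(\cdot,\cdot)_A$ and $\| \cdot \|_A$, and $\mean{\cdot}$ is the mean value over $\Omega$. For $k = 1,2$ let
\[
\VV^k = \{ \phi \in H^k(\Omega) : \phi|_\Gamma \in H^k(\Gamma) \}, \qquad b(\phi, \xi) = (\nabla \phi, \nabla \xi)_\Omega + (\nS \phi, \nS \xi)_\Gamma ,
\]
with $\| \phi \|_{\VV^1}^2 = b(\phi,\phi) + \| \phi \|_\Omega^2 + \| \phi \|_\Gamma^2$. The trace of $\phi$ is always called $\psi$, with the same indices and accents. Other functions share a symbol with their traces. We write $b_T(\phi,\xi) = \int_0^T b(\phi,\xi) \, dt$ and
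\[
\KK = \{ \chi \in \VV^1 : |\chi| \leq 1 \text{ a.e.~in } \Omega \}, \qquad \KK_T = \{ \chi \in L^2(0,T;\VV^1) : |\chi| \leq 1 \text{ a.e.~in } Q \}.
\]
The bound $|\chi| \leq 1$ passes to the trace.

Velocity and micro-rotation are treated as a pair $\bU = (\bu, \bo)$, with test pairs $\bV = (\bv, \bz)$. Let $\XX$ be the space of pairs that are smooth on $\ov\Omega$ and satisfy $\div \bv = 0$ in $\Omega$ and $\bv \cdot \bnu = \bz \cdot \bnu = 0$ on $\Gamma$. Its closures in $L^2$ and $H^1$ are denoted by $\HH$ and $\HH^1$. Traces of elements of $\HH^1$ are tangential, so we drop the subscript $\tau$. We use the convention $(\bM \otimes \bU) : \nabla \bV = \sum_{i,j} M_i U_j \pd_i V_j$. All viscous and friction terms are collected in the symmetric form
\begin{align*}
a(\phi; \bU, \bV) & = \int_\Omega 2 \eta(\phi) \D \bu : \D \bv + \eta_r(\phi) (\curl \bu - 2 \bo) \cdot (\curl \bv - 2 \bz) \, dx + (\bU, \bV)_\Gamma \\
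& \quad + \int_\Omega c_0(\phi) \div \bo \, \div \bz + 2 c_d(\phi) \D \bo : \D \bz + 2 c_a(\phi) \W \bo : \W \bz \, dx .
\end{align*}
If the viscosities lie between two positive constants, then $a(\phi;\cdot,\cdot)$ is bounded on $\HH^1$ and
\begin{equation}\label{coercive}
a(\phi; \bU, \bU) \geq c \| \bU \|_{H^1}^2
\end{equation}
with $c > 0$ independent of $\phi$. Indeed, the left-hand side controls $\| \nabla \bo \|_\Omega^2 + \| \bo \|_\Gamma^2$, and hence $\| \bo \|_{H^1}^2$. It then controls $\| \curl \bu \|_\Omega^2 = 2 \| \W \bu \|_\Omega^2$, as well as $\| \D \bu \|_\Omega^2$ and $\| \bu \|_\Gamma^2$. For $d = 2$, the curl terms are read by regarding all fields as $x_3$-independent fields in $\R^3$. The proof is the same whether $\bo$ is then taken in the plane or perpendicular to it.

Besides basic functional analysis and the Poincar\'e and Rellich theorems, we use two classical facts.
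\begin{enumerate}[label=(P\arabic*), ref=P\arabic*]
\item \label{P:chain} Composition with a Lipschitz, piecewise $C^1$ function maps $\VV^1$ into itself, commutes with the trace and obeys the chain rule. The first derivatives of a $W^{1,1}$ function vanish a.e.~on each of its level sets. See \cite[Section 7.4]{GiTr}.
\item \label{P:ell} Let $\phi \in \VV^1$, $f \in L^2(\Omega)$ and $g \in L^2(\Gamma)$ satisfy $b(\phi,\xi) = (f,\xi)_\Omega + (g,\xi)_\Gamma$ for all $\xi \in \VV^1$. Then $-\Delta \phi = f$, $-\Delta_\Gamma \psi + \pdnu \phi = g$, and
\[
\| \phi \|_{H^2(\Omega)} + \| \psi \|_{H^2(\Gamma)} \leq C \big( \| f \|_\Omega + \| g \|_\Gamma + \| \phi \|_{\VV^1} \big).
\]
\end{enumerate}
The second follows from linear elliptic regularity \cite{LM}. Since $\Delta \phi \in L^2(\Omega)$, Green's formula gives $\pdnu \phi \in H^{-1/2}(\Gamma)$, so the surface equation gives $\psi \in H^{3/2}(\Gamma)$. Hence $\phi \in H^2(\Omega)$, so that $\pdnu \phi \in L^2(\Gamma)$ and $\psi \in H^2(\Gamma)$.

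\subsection{Assumptions and main result}

\begin{assump}\label{ass}
\
\begin{enumerate}[label=$(\mathrm{A\arabic*})$, ref=$\mathrm{A\arabic*}$]
\item \label{A:coeff} The functions $m, \eta, \eta_r, c_0, c_d, c_a$ are continuous and positive on $[-1,1]$, and $\rho$ is given by \eqref{rhoJ}.
\item \label{A:G} $\hat G \in C^2([-1,1])$ and $\hat G'(-1) \leq 0 \leq \hat G'(1)$.
\item \label{A:F} $F = F_0 + F_1$, where $F_1 \in C^2([-1,1])$, and $F_0 \in C^0([-1,1]) \cap C^2((-1,1))$ is convex with $F_0(0) = F_0'(0) = 0$.
\item \label{A:sing} $F_0'(s) \to \pm \infty$ as $s \to \pm 1$.
\item \label{A:ini} $\bU_0 = (\bu_0, \bo_0) \in \HH$, $\phi_0 \in \KK$ and $\mean{\phi_0} \in (-1,1)$.
\end{enumerate}
\end{assump}

\begin{remark}
These conditions follow from \cite[Assumption 3.1]{CHLS}, where $\hat G(s) = \frac{\zeta}{2} s^2 + G(s)$. In particular, $F_0' \hat G'$ is assumed there to be bounded below near $\pm 1$, which by \eqref{A:sing} forces the signs in \eqref{A:G}. The further hypotheses $F_0'' \geq \delta (F_0')^2 - C$ and $F_0'' \to \infty$ near $\pm 1$ made in \cite{CHLS} are not needed here.
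\end{remark}

We fix the constants $\rho_* = \min(\ov\rho_1, \ov\rho_2)$, $c_F = \max F_0$ and $\Lambda = \max(1, \max |F_1''|, \max |\hat G''|)$, and note that $0 \leq F_0 \leq c_F$. The free energy and the total energy are
\[
\EE(\phi) = \tfrac12 b(\phi,\phi) + \int_\Omega F(\phi) \, dx + \int_\Gamma \hat G(\psi) \, dS, \qquad E(\bU, \phi) = \tfrac12 \int_\Omega \rho(\phi) |\bU|^2 \, dx + \EE(\phi).
\]

\begin{defn}\label{defn}
A triple $(\bU, \mu, \phi)$ is a global weak solution to \eqref{bulk}--\eqref{bc} if the following hold for every $T > 0$.
\begin{itemize}
\item Regularity:
\begin{gather*}
\bU \in C_w([0,T];\HH) \cap L^2(0,T;\HH^1), \qquad \mu \in L^2(0,T;H^1(\Omega)), \\
\phi \in C_w([0,T];\VV^1) \cap L^2(0,T;\VV^2),
\end{gather*}
with $|\phi| < 1$ a.e.~in $Q$ and $|\psi| \leq 1$ a.e.~on $\Sigma$.
\item Equations: with $\rho$ and $\bJ$ as in \eqref{rhoJ},
\begin{subequations}\label{weak}
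\begin{align}
\label{weak:U} (\rho \bU, \pd_t \bV)_Q & = \int_0^T a(\phi;\bU,\bV) \, dt - ((\rho \bu + \bJ) \otimes \bU, \nabla \bV)_Q \\
\notag & \quad - (\mu \nabla \phi, \bv)_Q - (\LL \nS \psi, \bv)_\Sigma, \\
\label{weak:phi} (\phi, \pd_t \xi)_Q & = (\bu \cdot \nabla \phi, \xi)_Q + (m(\phi) \nabla \mu, \nabla \xi)_Q, \\
\label{weak:psi} (\psi, \pd_t \Upsilon)_\Sigma & = (\bu \cdot \nS \psi + \LL, \Upsilon)_\Sigma
\end{align}
\end{subequations}
for all $\bV \in C_0^\infty(0,T;\XX)$, $\xi \in C_0^\infty(0,T;C^1(\ov\Omega))$ and $\Upsilon \in C_0^\infty(0,T;C^0(\Gamma))$, and
\begin{subequations}\label{pointwise}
\begin{alignat}{2}
\label{weak:mu} \mu & = - \Delta \phi + F'(\phi) && \quad \text{a.e.~in } Q, \\
\label{weak:L} \LL & = - \Delta_\Gamma \psi + \pdnu \phi + \hat G'(\psi) && \quad \text{a.e.~on } \Sigma.
\end{alignat}
\end{subequations}
\item Energy inequality: for $s = 0$ and almost every $s > 0$, and for all $t \geq s$,
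\begin{equation}\label{energy}
E(\bU(t), \phi(t)) + \int_s^t a(\phi;\bU,\bU) + (m(\phi) \nabla \mu, \nabla \mu)_\Omega + \| \LL \|_\Gamma^2 \, dr \leq E(\bU(s), \phi(s)).
\end{equation}
\item Initial conditions: $\bU(0) = \bU_0$ and $\phi(0) = \phi_0$ in $\VV^1$.
\end{itemize}
\end{defn}

On each interval $[0,T]$, such a triple is a weak solution in the sense of \cite[Definition 3.1]{CHLS}. The two momentum equations there are the cases $\bz = \bm{0}$ and $\bv = \bm{0}$ of \eqref{weak:U}, by the identities $2 \W \bu : \W \bv = \curl \bu \cdot \curl \bv$ and $(\div (\rho \bu \otimes \bU), \bV)_Q = - (\rho \bu \otimes \bU, \nabla \bV)_Q$. The following result therefore contains \cite[Theorem 3.1]{CHLS}.

\begin{thm}\label{thm:exist}
If Assumption~\ref{ass} holds, then \eqref{bulk}--\eqref{bc} has a global weak solution.
\end{thm}

Condition \eqref{A:sing} is used only in Lemma~\ref{lem:L2}.

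\subsection{Decoupled time discretisation}
Choose $\bV_1, \bV_2, \ldots \in \XX$ whose span is dense in $\XX$ for the $C^1(\ov\Omega)$ norm. Let $\XX_n$ be the span of the first $n$ of them, and let $\Pi_n$ be the orthogonal projection of $\HH$ onto $\XX_n$. Fix $\kappa_n \geq 1$ and the time step $h$ by
\begin{equation}\label{step}
\| \bV \|_{C^1} \leq \kappa_n \| \bV \|_\Omega \quad \text{for all } \bV \in \XX_n, \qquad h = \frac{1}{n \kappa_n^2}.
\end{equation}
Constants $C$ below do not depend on $n$ or on the time level.

Set $\bU^0 = \Pi_n \bU_0$ and $\phi^0 = \phi_0$. Suppose that $\bU^k \in \XX_n$ and $\phi^k \in \KK$ are given, with $\mean{\phi^k} = \mean{\phi_0}$. We omit the index $k+1$ on the new unknowns. First we seek $(\phi, \mu, \LL) \in \KK \times H^1(\Omega) \times L^2(\Gamma)$ such that
\begin{subequations}\label{CH}
\begin{align}
\label{CH:phi} & (\phi - \phi^k, \xi)_\Omega = h (\phi^k \bu^k - m(\phi^k) \nabla \mu, \nabla \xi)_\Omega, \\
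\label{CH:psi} & \psi - \psi^k = - h (\bu^k \cdot \nS \psi^k + \LL), \\
\label{CH:vi} & b(\phi, \chi - \phi) + \int_\Omega F_0(\chi) - F_0(\phi) \, dx \geq (f, \chi - \phi)_\Omega + (g, \chi - \psi)_\Gamma
\end{align}
\end{subequations}
for all $\xi \in H^1(\Omega)$ and $\chi \in \KK$, where
\[
f = \mu - F_1'(\phi^k) - \Lambda (\phi - \phi^k), \qquad g = \LL - \hat G'(\psi^k) - \Lambda (\psi - \psi^k).
\]
These determine the mass flux and the capillary force,
\[
\bM = \rho(\phi^k) \bu^k - \rho' m(\phi^k) \nabla \mu, \qquad \ell(\bv) = (\mu \nabla \phi^k, \bv)_\Omega + (\LL \nS \psi^k, \bv)_\Gamma .
\]
Then we seek $\bU \in \XX_n$ such that, for all $\bV \in \XX_n$,
\begin{equation}\label{NS}
\tfrac1h (\rho(\phi) \bU - \rho(\phi^k) \bU^k, \bV)_\Omega = R(\bV) := (\bM \otimes \bU, \nabla \bV)_\Omega - a(\phi^k; \bU, \bV) + \ell(\bv).
\end{equation}

\begin{lem}\label{lem:solve}
Problems \eqref{CH} and \eqref{NS} are solvable, and $\mean{\phi} = \mean{\phi_0}$.
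\end{lem}

\begin{proof}
For $\chi \in \VV^1$, consider \eqref{CH:phi} and \eqref{CH:psi} with $\chi$ in place of $\phi$. By the Lax--Milgram lemma there is a unique $\mu_\chi \in H^1(\Omega)$ of mean zero that satisfies the first for all $\xi$ of mean zero. Let $\LL_\chi$ be defined by the second. Both are continuous affine functions of $\chi$. Thus
\[
I_0(\chi) = \tfrac{h}{2} (m(\phi^k) \nabla \mu_\chi, \nabla \mu_\chi)_\Omega + \tfrac{h}{2} \| \LL_\chi \|_\Gamma^2
\]
is a convex quadratic functional, and its derivative at $\chi$ is $\xi \mapsto - (\mu_\chi, \xi)_\Omega - (\LL_\chi, \xi)_\Gamma$. The functional
\begin{align*}
I(\chi) & = I_0(\chi) + \tfrac12 b(\chi,\chi) + \int_\Omega F_0(\chi) + F_1'(\phi^k) \chi + \tfrac{\Lambda}{2} |\chi - \phi^k|^2 \, dx \\
& \quad + \int_\Gamma \hat G'(\psi^k) \chi + \tfrac{\Lambda}{2} |\chi - \psi^k|^2 \, dS
\end{align*}
is convex, continuous and coercive on the closed convex set $\KK$. Hence
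\[
i(r) = \min \{ I(\chi) : \chi \in \KK, \ \mean{\chi} = r \}
\]
is attained for each $r \in [-1,1]$ and is a convex function of $r$. Let $\phi$ be a minimiser for $r = \mean{\phi_0}$. At this interior point $i$ has a subgradient, which we write as $\alpha |\Omega|$. Then $\phi$ minimises $I(\chi) - \alpha \int_\Omega \chi \, dx$ over all of $\KK$. Comparing $\phi$ with $\phi + \eps (\chi - \phi)$, using the convexity of $F_0$ and letting $\eps \to 0$ gives \eqref{CH:vi} with $\mu = \mu_\phi + \alpha$ and $\LL = \LL_\phi$. Equation \eqref{CH:phi} also holds for constant $\xi$, because $\mean{\phi} = \mean{\phi^k}$.

Since $\rho$ is affine and $(\bu^k, \nabla \xi)_\Omega = 0$, equation \eqref{CH:phi} gives the mass balance $(\rho(\phi) - \rho(\phi^k), \xi)_\Omega = h (\bM, \nabla \xi)_\Omega$. With $\xi = \frac12 |\bV|^2$ we obtain, for all $\bV \in \XX_n$,
\begin{equation}\label{kinetic}
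(\rho(\phi) \bV, \bV)_\Omega - h (\bM \otimes \bV, \nabla \bV)_\Omega = \tfrac12 \big( \rho(\phi) + \rho(\phi^k), |\bV|^2 \big)_\Omega .
\end{equation}
So the matrix of the linear system \eqref{NS} is positive definite, and hence invertible.
\end{proof}

The scheme can thus be continued for all $k$. Let $E^k = E(\bU^k, \phi^k)$ and
\[
\DD^{k+1} = a(\phi^k; \bU^{k+1}, \bU^{k+1}) + (m(\phi^k) \nabla \mu^{k+1}, \nabla \mu^{k+1})_\Omega + \| \LL^{k+1} \|_\Gamma^2 .
\]

\begin{lem}\label{lem:est}
There is a constant $C_*$ such that, for all $n \geq 2 C_*$ and $k \geq 0$,
\begin{equation}\label{dis:energy}
E^{k+1} + \big( 1 - \tfrac{C_*}{n} \big) h \DD^{k+1} + \tfrac12 \| \phi^{k+1} - \phi^k \|_{\VV^1}^2 + \tfrac{\rho_*}{4} \| \bU^{k+1} - \bU^k \|_\Omega^2 \leq E^k .
\end{equation}
Moreover, $\| \mu^{k+1} \|_{H^1}^2 \leq C (1 + \DD^{k+1})$.
\end{lem}

\begin{proof}
We again omit the index $k+1$. Take $\chi = \phi^k$ in \eqref{CH:vi} and apply Taylor's formula to $F_1$ and $\hat G$. By the choice of $\Lambda$, and then by \eqref{CH:phi} and \eqref{CH:psi},
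\begin{align*}
\EE(\phi) - \EE(\phi^k) + \tfrac12 \| \phi - \phi^k \|_{\VV^1}^2 & \leq (\mu, \phi - \phi^k)_\Omega + (\LL, \psi - \psi^k)_\Gamma \\
& = - h (m(\phi^k) \nabla \mu, \nabla \mu)_\Omega - h \| \LL \|_\Gamma^2 - h \ell(\bu^k).
\end{align*}
Taking $\bV = \bU$ in \eqref{NS} and using \eqref{kinetic} gives
\[
\tfrac12 \int_\Omega \rho(\phi) |\bU|^2 - \rho(\phi^k) |\bU^k|^2 + \rho(\phi^k) |\bU - \bU^k|^2 \, dx + h \, a(\phi^k; \bU, \bU) = h \ell(\bu).
\]
Adding the two relations, we find
\begin{equation}\label{sum}
E^{k+1} - E^k + h \DD + \tfrac12 \| \phi - \phi^k \|_{\VV^1}^2 + \tfrac{\rho_*}{2} \| \bU - \bU^k \|_\Omega^2 \leq h \ell(\bu - \bu^k).
\end{equation}
Let $E_* = \sup_n E(\Pi_n \bU_0, \phi_0) < \infty$, and assume inductively that $E^k \leq E_*$. Then $\| \nS \psi^k \|_\Gamma \leq C$, because $F$ and $\hat G$ are bounded on $[-1,1]$. Hence, for $\bV \in \XX$,
\begin{equation}\label{force}
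|\ell(\bv)| = | - (\phi^k \nabla \mu, \bv)_\Omega + (\LL \nS \psi^k, \bv)_\Gamma | \leq C \DD^{1/2} \| \bV \|_{C^1} .
\end{equation}
By \eqref{step} and Young's inequality, the right-hand side of \eqref{sum} is at most
\[
\tfrac{\rho_*}{4} \| \bU - \bU^k \|_\Omega^2 + C_* h^2 \kappa_n^2 \DD = \tfrac{\rho_*}{4} \| \bU - \bU^k \|_\Omega^2 + \tfrac{C_*}{n} h \DD,
\]
where $C_*$ depends only on the data. This proves \eqref{dis:energy}. For $n \geq 2 C_*$ it also gives $E^{k+1} \leq E_*$, which closes the induction.

Next take the constants $\chi = \pm 1$ in \eqref{CH:vi}. The left-hand side is at most $c_F |\Omega|$, and $f - \mu$ and $g - \LL$ are uniformly bounded. Therefore
\[
\pm |\Omega| (1 \mp \mean{\phi_0}) \mean{\mu} - (\mu - \mean{\mu}, \phi)_\Omega = (\mu, \pm 1 - \phi)_\Omega \leq C (1 + \| \LL \|_\Gamma).
\]
Since $|\mean{\phi_0}| < 1$, Poincar\'e's inequality yields the bound on $\mu$.
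\end{proof}

\subsection{Passing to the limit}

\begin{lem}\label{lem:limit}
There exist $\bU$, $\mu$, $\phi$ and $\LL$, with $\phi \in \KK_T$ and $\LL \in L^2(\Sigma)$ for every $T$, that have all the properties in Definition~\ref{defn} except possibly $\phi \in L^2(0,T;\VV^2)$, $|\phi| < 1$ and \eqref{pointwise}. In addition,
\begin{equation}\label{transport}
\psi(t) = \psi_0 - \int_0^t \bu \cdot \nS \psi + \LL \, dr \quad \text{in } L^1(\Gamma) \text{ for all } t \geq 0,
\end{equation}
and, with $f = \mu - F_1'(\phi)$ and $g = \LL - \hat G'(\psi)$,
\begin{equation}\label{vi}
b_T(\phi, \chi - \phi) + \int_Q F_0(\chi) - F_0(\phi) \geq (f, \chi - \phi)_Q + (g, \chi - \psi)_\Sigma \quad \text{for all } \chi \in \KK_T .
\end{equation}
\end{lem}

\begin{proof}
For $t \in (kh, (k+1)h]$ put $t_n = (k+1) h$. Let $\bU_n, \phi_n, \mu_n, \LL_n, f_n, g_n, R_n, \DD_n$ take their values at level $k+1$, and let $\check\bU_n, \check\phi_n$ take their values at level $k$. At $t = 0$ put $t_n = 0$ and $(\bU_n, \phi_n) = (\bU^0, \phi^0)$. Summing \eqref{dis:energy} and using \eqref{step}, we obtain
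\begin{gather}
\label{bounds} \sup_{t \geq 0} \big( \| \bU_n \|_\Omega + \| \phi_n \|_{\VV^1} \big) + \int_0^\infty \DD_n \, dt \leq C, \\
\label{lag} \int_0^\infty \| \phi_n - \check\phi_n \|_{\VV^1}^2 + \| \bU_n - \check\bU_n \|_{C^1}^2 \, dt \leq C h \kappa_n^2 = \frac{C}{n}.
\end{gather}
By \eqref{coercive} and Lemma~\ref{lem:est}, the functions $\bU_n$, $\check\bU_n$ and $\mu_n$ are bounded in $L^2(0,T;H^1)$, and $\LL_n$ is bounded in $L^2(\Sigma)$. All subsequences below are chosen diagonally, so that they serve for every $T$. We may assume that $\mu_n \wto \mu$ and $\LL_n \wto \LL$ in these spaces. Summing the discrete equations gives
\begin{subequations}\label{int}
\begin{align}
\label{int:phi} (\phi_n(t) - \phi_0, \xi)_\Omega & = \int_0^{t_n} (\check\phi_n \check\bu_n - m(\check\phi_n) \nabla \mu_n, \nabla \xi)_\Omega \, dr, \\
\label{int:psi} (\psi_n(t) - \psi_0, \Upsilon)_\Gamma & = - \int_0^{t_n} (\check\bu_n \cdot \nS \check\psi_n + \LL_n, \Upsilon)_\Gamma \, dr, \\
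\label{int:U} (\rho(\phi_n(t)) \bU_n(t) - \rho(\phi_0) \bU^0, \bV_j)_\Omega & = \int_0^{t_n} R_n(\bV_j) \, dr
\end{align}
\end{subequations}
for $\xi \in H^1(\Omega)$, $\Upsilon \in C^0(\Gamma)$ and $j \leq n$. For fixed test functions the three integrands are bounded in $L^2(0,T)$. For the last one this follows from $|R_n(\bV)| \leq C (1 + \DD_n^{1/2}) \| \bV \|_{C^1}$, a consequence of \eqref{force} and \eqref{bounds}.

\emph{Step 1: weak convergence at every time.} Pass to a subsequence along which the integrands in \eqref{int:phi} and \eqref{int:U} converge weakly in $L^2(0,T)$, for all $\xi$ in a countable dense set and all $j$. The left-hand sides then converge for every $t$, and their limits are continuous in $t$. Together with \eqref{bounds}, this shows that $\phi_n(t) \wto \phi(t)$ in $\VV^1$ for every $t$, where $\phi(t) \in \KK$ and $\phi \in C_w([0,T];\VV^1)$. By Rellich's theorem, $\phi_n(t) \to \phi(t)$ in $L^2(\Omega)$, $\psi_n(t) \to \psi(t)$ in $L^2(\Gamma)$, and $\phi \in C^0([0,T];L^2(\Omega))$.

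Let $y_j(t) = \lim_n (\rho(\phi_n(t)) \bU_n(t), \bV_j)_\Omega$. Since $\rho(\phi_n(t)) \bV_j \to \rho(\phi(t)) \bV_j$ in $L^2(\Omega)$, every weak limit point $\bm{Z} \in \HH$ of $\bU_n(t)$ satisfies
\[
(\rho(\phi(t)) \bm{Z}, \bV_j)_\Omega = y_j(t) \quad \text{for all } j.
\]
As $\rho \geq \rho_* > 0$, these relations determine $\bm{Z}$. Hence $\bU_n(t) \wto \bU(t)$ in $\HH$ for every $t$. Because $y_j$ is continuous, the same argument applies to the weak limit points of $\bU(s)$ as $s \to t$, and shows that $\bU \in C_w([0,T];\HH)$. Also $\bU_n \wto \bU$ in $L^2(0,T;\HH^1)$, $\bU(0) = \bU_0$ and $\phi(0) = \phi_0$.

\emph{Step 2: strong convergence.} The embedding $\HH^1 \subset \HH$ is compact, so $\| \bV - \Pi_j \bV \|_\Omega \leq \eps_j \| \bV \|_{H^1}$ on $\HH^1$ with $\eps_j \to 0$. Thus
\[
\| \bU_n - \bU \|_Q \leq \| \Pi_j (\bU_n - \bU) \|_Q + C \eps_j .
\]
For fixed $j$ the first term on the right tends to zero, by Step 1 and dominated convergence. Hence $\bU_n \to \bU$ in $L^2(Q)$. Next, take $\chi = \phi(t)$ in \eqref{CH:vi} and integrate in time:
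\[
b_T(\phi_n, \phi_n - \phi) \leq \int_Q F_0(\phi) - F_0(\phi_n) + (f_n, \phi_n - \phi)_Q + (g_n, \psi_n - \psi)_\Sigma .
\]
The right-hand side tends to zero, since $F_0$ is continuous on $[-1,1]$ and $f_n$, $g_n$ are bounded in $L^2$. Also $b_T(\phi, \phi_n - \phi) \to 0$ by weak convergence. Hence $\phi_n \to \phi$ in $L^2(0,T;\VV^1)$. By \eqref{lag}, $\check\bU_n$ and $\check\phi_n$ have the same limits, in the same senses, as $\bU_n$ and $\phi_n$ in these space-time norms.

\emph{Step 3: the equations.} Continuous functions of $\check\phi_n$ or $\check\psi_n$ are uniformly bounded and converge in measure, so multiplication by them preserves both weak and strong convergence in $L^2$. In particular, the mass fluxes converge weakly to $\rho \bu + \bJ$ in $L^2(Q)$, and $f_n \wto f$, $g_n \wto g$ in $L^2$. Every term in \eqref{int} now pairs a weakly convergent sequence in $L^2(Q)$ or $L^2(\Sigma)$ with a strongly convergent one, and the integrals from $t$ to $t_n$ tend to zero. We may therefore pass to the limit in \eqref{int}, and likewise in \eqref{CH:vi} integrated in time. This gives \eqref{transport} and \eqref{vi}. The limit of \eqref{int:U} extends to all $\bV \in \XX$ by density in $C^1$. Inserting $\pd_t \xi(t)$, $\pd_t \Upsilon(t)$ and $\pd_t \bV(t)$ as test functions in the limits of \eqref{int}, integrating over $t$ and using Fubini's theorem gives \eqref{weak}.

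\emph{Step 4: the energy inequality.} By \eqref{dis:energy}, for $0 \leq s \leq t$,
\[
E(\bU_n(t), \phi_n(t)) + \big( 1 - \tfrac{C_*}{n} \big) \int_{s_n}^{t_n} \DD_n \, dr \leq E(\bU_n(s), \phi_n(s)).
\]
Along a further subsequence, $(\bU_n(s), \phi_n(s))$ converges strongly in $\HH \times \VV^1$ for almost every $s$, by Step 2. It does so for $s = 0$ by construction. For such $s$ the right-hand side converges to $E(\bU(s), \phi(s))$. For every $t$, Step 1 shows that the potential terms on the left converge, that $\phi_n(t) \wto \phi(t)$ in $\VV^1$, and that $\rho(\phi_n(t))^{1/2} \bU_n(t) \wto \rho(\phi(t))^{1/2} \bU(t)$ in $L^2(\Omega)$. For $s < s' < t$, the integral $\int_{s'}^t \DD_n \, dr$ is a sum of squared $L^2$ norms of weakly convergent sequences. Weak lower semicontinuity, followed by $s' \downarrow s$, gives \eqref{energy}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}
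Fix $T > 0$ and the functions of Lemma~\ref{lem:limit}. It remains to turn \eqref{vi} into the equations \eqref{pointwise}. We first deal with the singular term, and then with the constraint.

\begin{lem}\label{lem:L2}
Under \eqref{A:sing}, $|\phi| < 1$ a.e.~in $Q$, $F_0'(\phi) \in L^2(Q)$, and
\begin{equation}\label{vi:2}
b_T(\phi, \chi - \phi) + \int_Q F_0'(\phi) (\chi - \phi) \geq (f, \chi - \phi)_Q + (g, \chi - \psi)_\Sigma \quad \text{for all } \chi \in \KK_T .
\end{equation}
\end{lem}

\begin{proof}
Write $\beta = F_0'$, with the conventions $\beta(\pm 1) = \pm \infty$ and $\infty \cdot 0 = 0$. Replace $\chi$ by $\phi + \eps (\chi - \phi)$ in \eqref{vi} and divide by $\eps$. By convexity, the difference quotients of $F_0$ are at most $c_F$ and decrease to $\beta(\phi) (\chi - \phi)$ as $\eps \downarrow 0$. Monotone convergence gives \eqref{vi:2}. The choice $\chi = 0$ shows that $\int_Q \beta(\phi) \phi < \infty$, so $|\phi| < 1$ a.e.

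For the $L^2$ bound we introduce, on $(-1,1)$, the $C^1$ function
\begin{equation}\label{gamma}
\gamma(s) = \frac{\beta(s)}{1 + (1 - |s|) |\beta(s)|}, \qquad \gamma'(s) = \frac{\beta'(s) + \beta(s)^2}{\big( 1 + (1 - |s|) |\beta(s)| \big)^2} \geq \gamma(s)^2 .
\end{equation}
Convexity of $F_0$ gives $(1 - |s|) |\beta(s)| \leq c_F$, and hence $|\gamma| \leq |\beta| \leq (1 + c_F) |\gamma|$. For $\lambda \in [\frac12, 1)$ put $\gamma_\lambda(s) = \gamma(\lambda s)$ and $B_\lambda(s) = \int_0^s \gamma_\lambda(r) \, dr$. Then $\gamma_\lambda \in C^1([-1,1])$, and
\begin{equation}\label{gamma:prop}
\gamma_\lambda' \geq \tfrac12 \gamma_\lambda^2, \qquad \beta \gamma_\lambda \geq \gamma_\lambda^2, \qquad 0 \leq B_\lambda \leq F_0 \leq c_F, \qquad \hat G' \gamma_\lambda \geq - \Lambda .
\end{equation}
The second and third properties hold because $\gamma_\lambda(s)$ lies between $0$ and $\beta(s)$. For the last, \eqref{A:G} gives $\operatorname{sign}(s) \hat G'(s) \geq - \Lambda (1 - |s|)$, while $(1 - |s|) |\gamma_\lambda(s)| \leq (1 - |\lambda s|) |\gamma(\lambda s)| \leq 1$.

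Since $\gamma_\lambda$ is Lipschitz and nondecreasing with $\gamma_\lambda(0) = 0$, the function $\chi = \phi - \eps \gamma_\lambda(\phi)$ belongs to $\KK_T$ for small $\eps > 0$. Inserting it in \eqref{vi:2} and using \eqref{gamma:prop}, we obtain
\[
\tfrac12 \| \gamma_\lambda(\psi) \nS \psi \|_\Sigma^2 + \| \gamma_\lambda(\phi) \|_Q^2 \leq (f, \gamma_\lambda(\phi))_Q + (\LL, \gamma_\lambda(\psi))_\Sigma + \Lambda T |\Gamma| .
\]
By \eqref{transport}, $t \mapsto \psi(x,t)$ is absolutely continuous for a.e.~$x \in \Gamma$, and the chain rule gives
\begin{align*}
(\LL, \gamma_\lambda(\psi))_\Sigma & = \int_\Gamma B_\lambda(\psi_0) - B_\lambda(\psi(T)) \, dS - (\bu, \gamma_\lambda(\psi) \nS \psi)_\Sigma \\
& \leq c_F |\Gamma| + \tfrac12 \| \bu \|_\Sigma^2 + \tfrac12 \| \gamma_\lambda(\psi) \nS \psi \|_\Sigma^2 .
\end{align*}
Consequently,
\[
\| \gamma_\lambda(\phi) \|_Q^2 \leq \| f \|_Q^2 + \| \bu \|_\Sigma^2 + 2 (c_F + \Lambda T) |\Gamma| .
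\]
Letting $\lambda \uparrow 1$, Fatou's lemma gives $\gamma(\phi) \in L^2(Q)$, and hence $\beta(\phi) \in L^2(Q)$.
\end{proof}

\begin{lem}\label{lem:reg}
Suppose that, for some $\tilde f \in L^2(Q)$,
\begin{equation}\label{vi:3}
b_T(\phi, \chi - \phi) \geq (\tilde f, \chi - \phi)_Q + (g, \chi - \psi)_\Sigma \quad \text{for all } \chi \in \KK_T .
\end{equation}
Then $\phi \in L^2(0,T;\VV^2)$, equation \eqref{weak:L} holds, and $- \Delta \phi = \tilde f$ a.e.~on $\{ |\phi| < 1 \}$.
\end{lem}

\begin{proof}
By \eqref{transport}, $\psi \in W^{1,1}(\Sigma)$ and $\LL = - \pd_t \psi - \bu \cdot \nS \psi$. So $\LL = 0$ a.e.~on $\{ |\psi| = 1 \}$ by \eqref{P:chain}, and \eqref{A:G} gives
\begin{equation}\label{sign}
g \psi = - \hat G'(\psi) \psi \leq 0 \quad \text{a.e.~on } \{ |\psi| = 1 \}.
\end{equation}
For $\xi \in L^2(0,T;\VV^1)$ and $\eps > 0$ define
\[
\chi_\eps = \max \{ -1, \min \{ 1, \phi + \eps \xi \} \} \in \KK_T, \qquad \xi_\eps = (\chi_\eps - \phi)/\eps .
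\]
Then $|\xi_\eps| \leq |\xi|$. On the set $A = \{ |\phi| = 1, \ \phi \xi > 0 \} \subset Q$ we have $\xi_\eps = 0$, and outside it $\xi_\eps \to \xi$ pointwise as $\eps \to 0$. Moreover, $\nabla \xi_\eps = \nabla \xi$ where $|\phi + \eps \xi| < 1$, and $\nabla \xi_\eps = - \nabla \phi / \eps$ a.e.~elsewhere. Since $\nabla \phi = \bm{0}$ a.e.~on $\{ |\phi| = 1 \}$, it follows that
\[
\nabla \phi \cdot \nabla \xi_\eps \leq \bm{1}_{\{ |\phi + \eps \xi| < 1 \}} \nabla \phi \cdot \nabla \xi \to \nabla \phi \cdot \nabla \xi \quad \text{in } L^1(Q).
\]
The same statements hold on $\Sigma$, with the set $A_\Gamma = \{ |\psi| = 1, \ \psi \xi > 0 \}$. Taking $\chi = \chi_\eps$ in \eqref{vi:3}, dividing by $\eps$ and letting $\eps \to 0$, we obtain
\[
b_T(\phi, \xi) \geq (\tilde f, \xi)_{Q \setminus A} + (g, \xi)_{\Sigma \setminus A_\Gamma} \geq (\tilde f, \xi)_{Q \setminus A} + (g, \xi)_\Sigma ,
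\]
because $g \xi \leq 0$ on $A_\Gamma$ by \eqref{sign}. Applying this to $\xi$ and to $-\xi$ gives, with $S = \{ |\phi| = 1 \} \subset Q$,
\[
\big| b_T(\phi, \xi) - (\tilde f, \xi)_Q - (g, \xi)_\Sigma \big| \leq \| \tilde f \|_S \| \xi \|_S .
\]
By the Hahn--Banach and Riesz theorems there is $w \in L^2(Q)$, vanishing outside $S$, such that $b_T(\phi, \xi) = (\tilde f - w, \xi)_Q + (g, \xi)_\Sigma$ for all $\xi \in L^2(0,T;\VV^1)$. As $\VV^1$ is separable, \eqref{P:ell} applies for almost every $t$. It yields $\phi \in L^2(0,T;\VV^2)$, $- \Delta \phi = \tilde f - w$ and $- \Delta_\Gamma \psi + \pdnu \phi = g$, as claimed.
\end{proof}

By Lemma~\ref{lem:L2}, $|\phi| < 1$ a.e.~in $Q$, and \eqref{vi:3} holds with $\tilde f = \mu - F'(\phi) \in L^2(Q)$. Lemma~\ref{lem:reg} then gives $\phi \in L^2(0,T;\VV^2)$ and both equations in \eqref{pointwise}. These are exactly the properties left open in Lemma~\ref{lem:limit}, so Theorem~\ref{thm:exist} is proved. \qed

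\section{Obstacle potential}\label{sec:obstacle}
The double obstacle potential equals $F_1$ on $[-1,1]$ and $+\infty$ elsewhere. In our notation it corresponds to $F_0 = 0$. Following \cite[Definition 4.1]{CHLS}, a weak solution is then defined as in Definition~\ref{defn} with two changes. The strict bound is relaxed to $|\phi| \leq 1$, and \eqref{weak:mu} is replaced by
\begin{equation}\label{vi:obs}
b_T(\phi, \chi - \phi) \geq (\mu - F_1'(\phi), \chi - \phi)_Q + (\LL - \hat G'(\psi), \chi - \psi)_\Sigma \quad \text{for all } \chi \in \KK_T .
\end{equation}
The next result contains \cite[Theorem 4.1]{CHLS}, which is obtained there by a deep quench limit.

\begin{thm}\label{thm:obs}
Let $F_0 = 0$, and let Assumption~\ref{ass} hold with \eqref{A:sing} omitted. Then \eqref{bulk}--\eqref{bc} with the double obstacle potential has a global weak solution.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:solve}--\ref{lem:limit} and Lemma~\ref{lem:reg} do not use \eqref{A:sing}. For $F_0 = 0$, inequality \eqref{vi} is \eqref{vi:obs}, and it is also \eqref{vi:3} with $\tilde f = f$. Lemma~\ref{lem:reg} supplies the two remaining properties, $\phi \in L^2(0,T;\VV^2)$ and \eqref{weak:L}.
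\end{proof}

\end{document}
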